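\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{assume}{Assumption}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp Bernstein--von Mises theorems for histogram priors\\ in semiparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the transition matrix of a finite state space hidden Markov model with unknown emission distributions. For continuous emission densities with bounded ratios, Moss and Rousseau proved that histogram models give an efficient maximum likelihood estimator and a Bernstein--von Mises theorem, provided the number of bins $\kappa_n$ grows slowly enough, at an unspecified speed. For Dirichlet priors we prove both conclusions for every $\kappa_n\to\infty$ with $\kappa_n=o(\sqrt n)$, without continuity, and we show that this range is optimal for the posterior. The result rests on a finite sample bound in total variation, which also covers unbounded ratios, for example Gaussian emissions. With no condition on the ratios, the Bernstein--von Mises theorem can fail. We restore it, on the whole range $\kappa_n=o(\sqrt n)$ and for all linearly independent emissions, by resampling a vanishing fraction of the data.
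\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) describes observations whose distribution switches between finitely many regimes according to an unobserved Markov chain. The transition matrix $Q$ of the chain is often the quantity of interest, and one would like to estimate it without choosing a parametric form for the emission distributions.

For parametric emissions, asymptotic normality of the maximum likelihood estimator (MLE) is proved in \cite{BRR98} and a Bernstein--von Mises theorem in \cite{dGS}. The nonparametric model is identifiable when $Q$ has full rank and the emissions are linearly independent \cite{GCR}. Spectral methods then estimate $Q$ at rate $n^{-1/2}$ \cite{AHK,DGL}, and for two states the dependence of the minimax risk on the distance to independence is known \cite{AGN}. These works do not identify the optimal limiting variance.

The closest earlier result is Theorem 3 of Moss and Rousseau \cite{MR}, which carries over to HMMs an idea of Gassiat, Rousseau and Vernet \cite{GRV} for mixtures. If the observations are grouped into $\kappa$ bins, the grouped data follow a parametric HMM with the same $Q$. Moss and Rousseau show that, when $\kappa=\kappa_n$ grows slowly enough, the MLE of $Q$ is semiparametrically efficient and the posterior satisfies the corresponding Bernstein--von Mises theorem. They assume continuous, almost everywhere positive emission densities with bounded ratios, which excludes Gaussian emissions. Their sequence $\kappa_n$ comes from a diagonal argument and may depend on the truth, so no particular choice is known to be valid. Their simulations show that too many bins do lead to bias.

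We determine how many bins can be used with Dirichlet priors. Theorem \ref{thm:finite} bounds the total variation distance between the posterior of $Q$ and its Gaussian approximation. Under bounded ratios the bound is of order $\kappa/\sqrt n$. Theorem \ref{thm:main} deduces efficiency of the MLE and the efficient Bernstein--von Mises theorem for all $\kappa_n=o(\sqrt n)$, with explicit smaller ranges when the ratios are unbounded. Theorem \ref{thm:sharp} shows that $o(\sqrt n)$ is optimal.

One would most like the same conclusion with no assumption on the emissions beyond linear independence. Proposition \ref{prop:boundary} shows that this is false for the histogram posterior. Theorem \ref{thm:all} shows that it becomes true, on the whole range, after a small random modification of the data.

The condition $\kappa^2=o(n)$ matches the one found by Katsevich \cite{Kat} for generalised linear and multinomial models. The general semiparametric theory of \cite{PS} requires the cube of the dimension to be $o(n)$. Our Gaussian approximation uses integration by parts along an approximately least favourable vector field. This is an infinitesimal form of the change of variables in \cite{CR}, and it was developed by Rosa \cite{Rosa} for independent observations and the bounded Lipschitz distance. We also use cumulant bounds as in \cite{BRR02}, spectral reconstruction as in \cite{AHK}, and Birg\'e's tests between convex sets \cite{Birge}. The main work is to obtain estimates that are uniform in the number and masses of the bins, hold up to the boundary of the parameter space, and lose no logarithmic factor.

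\paragraph*{Organisation of the paper.}
Section \ref{sec:model} describes the model and the information bound. Section \ref{sec:Q} contains the results on $Q$, and Section \ref{sec:emis} a consequence for the emission densities. All proofs not given there are in Section \ref{sec:proofs}. Section \ref{sec:disc} lists what remains open.

\section{Inference in semiparametric finite state space HMMs}\label{sec:model}

\subsection{Model and notation}

Let $(X_t)$ be a stationary Markov chain on $[R]=\{1,\dots,R\}$, with $R\ge2$ known, transition matrix $Q$ and invariant law $p_Q$. Given the chain, the $Y_t$ are independent with laws $F_{X_t}$ on a measurable space $\mathcal Y$. We observe $Y=Y_{1:n}$. If $f=(f_r)_{r\le R}$ is the vector of emission densities, the likelihood is
\[
L_n(Q,f)=e^{\ell_n(Q,f)}=\sum_{x\in[R]^n}p_Q(x_1)\prod_{t=2}^nQ_{x_{t-1}x_t}\prod_{t=1}^nf_{x_t}(Y_t).
\]
True quantities carry a star, and $p^*=p_{Q^*}$. We write $|\cdot|$ for the entrywise $\ell^1$ norm and $\odot$ for the coordinatewise product. Matrices with prescribed row sums are identified with their first $R-1$ columns, so that they lie in $\R^{R(R-1)}$.

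\begin{assume}\label{as:id}
The matrix $Q^*$ is nonsingular with positive entries, and $F_1^*,\dots,F_R^*$ are linearly independent.
\end{assume}

Put $\mu=\sum_rF_r^*$ and $u=(dF_r^*/d\mu)_{r\le R}$, so that $u$ takes values in the simplex. Assumption \ref{as:id} says that, for some $c_0\in(0,1)$,
\begin{equation}\label{eq:reg}
\min_{r,r'}Q^*_{rr'}\ge c_0,\qquad|\det Q^*|\ge c_0,\qquad\det\int uu^Td\mu\ge c_0.
\end{equation}
Unless stated otherwise, constants $c,C>0$ and $\varrho<1$ depend only on $R$, $c_0$ and the prior parameter $\alpha$ below, and may change from line to line. The tails of the density ratios are measured by
\[
G(\tau)=\mu\big(\min_ru_r<\tau\big).
\]
We say that the \emph{ratios are bounded} if $G(\tau)=0$ for some $\tau>0$.

\subsection{Scores and efficiency}

Let $\HH$ be the space of directions $h=(a,b)$, where $a$ is an $R\times R$ matrix with zero row sums, $b\in L^2(\mu)^R$ and $\int b\,d\mu=0$. Put
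\[
\|h\|^2=|a|^2+\int|b|^2d\mu,\qquad\|h\|_1=|a|+\int|b|\,d\mu,\qquad\|h\|_\infty=|a|+\operatorname*{ess\,sup}|b|.
\]
The score and the information are
\[
\dot\ell_n[h]=\partial_s\ell_n(Q^*+sa,u+sb)\big|_{s=0},\qquad I_n(h,h')=n^{-1}\E_*\dot\ell_n[h]\dot\ell_n[h'].
\]
Let $\mathcal K$ be the convex cone of bounded $h$ such that $u+sb\ge0$ for small $s>0$. An estimator $T_n$ is \emph{regular} if $\sqrt n(T_n-Q^*)-a$ has the same limit law under $(Q^*,u)+h/\sqrt n$ for all $h\in\mathcal K$.

\begin{prop}\label{prop:info}
Grant Assumption \ref{as:id} and let $n\ge3$.

(i) We have $c\|h\|^2\le I_n(h,h)\le C\|h\|^2$. The forms $I_n$ converge pointwise to a form $I$, and $|I_n(h,h)-I(h,h)|\le C\|h\|_\infty^2/n$.

(ii) For $e\in\R^{R(R-1)}$, define $\psi_{n,e},\psi_e\in\HH$ by $I_n(\psi_{n,e},h)=I(\psi_e,h)=e\cdot a$ for all $h=(a,b)$. Then $\|\psi_{n,e}\|_\infty+\|\psi_e\|_\infty\le C|e|$.

(iii) Write $V_ne$ and $Ve$ for the first components of $\psi_{n,e}$ and $\psi_e$, and define $\Delta_n,\Delta_n^*$ by
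\[
e\cdot\Delta_n=n^{-1/2}\dot\ell_n[\psi_{n,e}],\qquad e\cdot\Delta^*_n=n^{-1/2}\dot\ell_n[\psi_e].
\]
For bounded $h$, $n^{-1/2}\dot\ell_n[h]\Rightarrow N(0,I(h,h))$. The limit law of a regular estimator is the convolution of $N(0,V)$ with another law. An estimator is regular with limit $N(0,V)$ if and only if $\sqrt n(T_n-Q^*)=\Delta_n^*+o_{\PP_*}(1)$.
\end{prop}

We call such an estimator \emph{efficient}. By (i), the symmetric matrices $V_n$ and $V$ have eigenvalues in $[c,C]$. If the $F_r^*$ are mutually absolutely continuous, the bounded multiplicative perturbations of \cite{MR} are dense in $\HH$, and $V$ is their inverse efficient information $\tilde J^{-1}$.

\subsection{The histogram model}

For observations in $[\kappa]$, the parameter is $\theta=(Q,\omega)$, where row $r$ of the $R\times\kappa$ matrix $\omega$ is the $r$th emission distribution. We write $\omega_m$ for its $m$th column and $\mu_m=|\omega_m^*|$. Under the prior $\Pi$, all rows of $Q$ and $\omega$ are independent, those of $Q$ are uniform, and those of $\omega$ are Dirichlet$(\alpha,\dots,\alpha)$ for a fixed $\alpha\ge1$. The simulations of \cite{MR} use $\alpha=1$. With $0/0=0$, put
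\[
d^2(\theta)=|Q-Q^*|^2+\sum_{m=1}^\kappa\frac{|\omega_m-\omega_m^*|^2}{|\omega_m|+\mu_m}.
\]
Then $cd^2(\theta)\le|\theta-\theta^*|\le Cd(\theta)$. Let $\bar d(\theta)$ be the minimum of $d$ over relabellings of the states. Results hold up to label swapping: $\bar\Pi(\cdot\mid Y)$ is the posterior after each $\theta$ is relabelled to attain this minimum, and $\hat\theta_n=(\hat Q_n,\hat\omega)$ is an MLE relabelled in the same way. In defining the MLE, any invariant law is allowed when $p_Q$ is not unique. Throughout, $z=\sqrt n(Q-Q^*)$.

For a general $\mathcal Y$, we take a partition $\mathcal I_n$ into $\kappa_n$ bins and apply these definitions to the bin labels of the observations. Let $u_n$ be the function equal on each bin to the $\mu$-average of $u$.

\begin{assume}\label{as:part}
$\int|u_n-u|\,d\mu\to0$.
\end{assume}

Since continuous functions are dense in $L^1(\mu)$, this holds for every truth when $\mathcal Y=[0,1]^k$ and the diameters of the bins tend to zero uniformly. It also holds on $\R^k$ for preimages of such partitions under a homeomorphism onto $(0,1)^k$. The partitions need not be nested.

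The \emph{efficient Bernstein--von Mises property} is
\begin{equation}\label{eq:bvm}
\big\|\bar\Pi(z\in\cdot\mid Y)-N(\Delta_n^*,V)\big\|_{TV}=o_{\PP_*}(1),
\end{equation}
where $\Delta_n^*$ and $V$ refer to the ungrouped data. By Proposition \ref{prop:info}, it says that the posterior of $Q$ is close to $N(T_n,V/n)$ for one, and hence every, efficient estimator $T_n$.

\section{Estimation of $Q$: Bernstein--von Mises property and efficiency}\label{sec:Q}

\subsection{A finite sample bound}

\begin{theorem}\label{thm:finite}
Let $\mathcal Y=[\kappa]$, assume \eqref{eq:reg}, and let $n\ge3$ and $\tau\in(0,1]$. Put
\[
\eta=\frac{\kappa}{\tau\sqrt n}+\sqrt{\kappa G(\tau)}.
\]
Then
\begin{align}
\E_*\bar\Pi(d^2\mid Y)&\le C\kappa/n,\label{eq:contract}\\
\E_*\big\|\bar\Pi(z\in\cdot\mid Y)-N(\Delta_n,V_n)\big\|_{TV}&\le C\eta.\label{eq:tv}
\end{align}
If $n\to\infty$ and $\eta\to0$, where $\kappa$, $\tau$ and the truth may vary with $n$ while $c_0$ is fixed, then
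\begin{equation}\label{eq:mle}
\sqrt n(\hat Q_n-Q^*)=\Delta_n+O_{\PP_*}(\eta).
\end{equation}
\end{theorem}

No lower bound on the masses $\mu_m$ is needed, and some of them may be zero.

\subsection{Efficient estimation}

\begin{theorem}\label{thm:main}
Grant Assumptions \ref{as:id} and \ref{as:part}. Suppose that, for some $\tau_n\in(0,1]$,
\begin{equation}\label{eq:cond}
\kappa_n=o(\tau_n\sqrt n)\qquad\text{and}\qquad\kappa_nG(\tau_n)\to0.
\end{equation}
Then $\hat Q_n$ is efficient and \eqref{eq:bvm} holds. In particular, if the ratios are bounded, both conclusions hold whenever $\kappa_n=o(\sqrt n)$.
\end{theorem}

\begin{rk}
If $G(\tau)=O(\tau^q)$, then \eqref{eq:cond} can be met whenever $\kappa_n=o(n^{q/(2q+2)})$. For Gaussian emissions with a common covariance, each $1/u_r$ has all moments, so every $\kappa_n\le n^\gamma$ with $\gamma<1/2$ is allowed. If the emissions are only mutually absolutely continuous, then $G(0+)=0$, and \eqref{eq:cond} can be met for sufficiently slowly growing $\kappa_n$.
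\end{rk}

\begin{rk}
Giving $Q$ a positive continuous prior density multiplies the relabelled posterior by a continuous function of $Q$ that is bounded above and below. Hence Theorem \ref{thm:main} and Theorem \ref{thm:all} below also hold for such priors.
\end{rk}

\subsection{Optimality of the range}

\begin{theorem}\label{thm:sharp}
Grant Assumptions \ref{as:id} and \ref{as:part}. Suppose that the ratios are bounded and that the entries of $p^*$ are distinct. Suppose that, along a subsequence, $\kappa_n/\sqrt n$ is bounded away from zero and some $o(\sqrt n)$ of the bins carry all but $o(1/n)$ of the mass of $\mu$. Then \eqref{eq:bvm} fails.
\end{theorem}

\begin{cor}\label{cor:iff}
Let $\mathcal Y=[0,1]$ and $\kappa_n\to\infty$, and consider truths satisfying Assumption \ref{as:id} with bounded ratios.

(i) Fix such a truth, with $\mu$ atomless and the entries of $p^*$ distinct. Then \eqref{eq:bvm} holds for all sequences of partitions into $\kappa_n$ intervals with vanishing mesh if and only if $\kappa_n=o(\sqrt n)$.

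(ii) With bins of equal length, \eqref{eq:bvm} holds for all such truths if and only if $\kappa_n=o(\sqrt n)$. If $\kappa_n\asymp\sqrt n$, it fails for a truth with smooth densities.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. For necessity, work along a subsequence on which $\kappa_n/\sqrt n$ is bounded below and apply Theorem \ref{thm:sharp}. In (i), take $\lceil n^{1/4}\rceil$ equal intervals and put all other endpoints in an interval of mass at most $n^{-2}$. In (ii), take finitely supported emissions.

For the last claim, take a truth as in (i) with smooth densities supported in $(0,1)$, and rescale it to $[0,1/j]$. If \eqref{eq:bvm} held for every $j$, it would hold with $j=j_n\to\infty$ slowly. Undoing the scaling gives a fixed truth and bins of length $j_n/\kappa_n\to0$, of which only $o(\sqrt n)$ meet the support. This contradicts Theorem \ref{thm:sharp}.
\end{proof}

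\subsection{Arbitrary emission distributions}

Some condition on $G$ is unavoidable in Theorem \ref{thm:main}. The obstruction is that the truth may lie on the boundary of the parameter space, as in the parametric theory of \cite{BG}.

\begin{prop}\label{prop:boundary}
Let $R=2$ and $Q_{12}^*=Q_{21}^*=q\in(0,1/2)$. Let $F_1^*$ and $F_2^*$ be uniform on the two halves of $[0,1]$, and let each bin lie within one half. Then \eqref{eq:bvm} fails for every $\kappa_n=o(\sqrt n)$.
\end{prop}

We can move the truth away from the boundary without changing $Q^*$. Let $\delta_n\to0$ and $n_0=\lceil\delta_nn\rceil$, and set aside $Y_{1:n_0}$. Independently for each $t>n_0$, let $W_t$ be the bin of $Y_t$ with probability $1-\delta_n$, and otherwise the bin of an observation drawn uniformly from $Y_{1:n_0}$. Compute the MLE and the posterior in the histogram model from $W_{n_0+1:n}$.

\begin{theorem}\label{thm:all}
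Grant only Assumptions \ref{as:id} and \ref{as:part}. If $\delta_n\to0$ and $\kappa_n=o(\delta_n\sqrt n)$, then this MLE is efficient and this posterior satisfies \eqref{eq:bvm}.
\end{theorem}

Every $\kappa_n=o(\sqrt n)$ is covered, with $\delta_n=(\kappa_n/\sqrt n)^{1/2}$. For example, on $[0,1]$, the choice of $\lceil n^{1/4}\rceil$ equal bins and $\delta_n=n^{-1/8}$ is valid for all truths satisfying Assumption \ref{as:id}, including discrete and singular ones.

\section{Concentration of emission densities}\label{sec:emis}

Slowly refined histograms estimate the emissions poorly, which led \cite{MR} to combine two priors through a cut posterior. For smoothness between $1/2$ and $1$, one ordinary posterior now suffices.

\begin{cor}
Grant Assumption \ref{as:id}. Suppose that the emissions have $\beta$-H\"older densities $f_r^*$ on $[0,1]$ with bounded ratios, where $1/2<\beta\le1$. Use $\kappa_n\asymp n^{1/(2\beta+1)}$ equal bins, and let $f_r$ be the histogram density with weights $(\omega_{rm})_m$. Then \eqref{eq:bvm} holds, and
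\[
\E_*\bar\Pi\Big(\sum_r\|f_r-f_r^*\|_{L^1}\,\Big|\,Y\Big)=O\big(n^{-\beta/(2\beta+1)}\big).
\]
\end{cor}

\begin{proof}
We have $\kappa_n=o(\sqrt n)$, and the sum is at most $Cd(\theta)+O(\kappa_n^{-\beta})$. Apply Theorem \ref{thm:main} and \eqref{eq:contract}; the grouped data satisfy \eqref{eq:reg} by Lemma \ref{lem:compare} below.
\end{proof}

This is the minimax rate for H\"older densities even when the states are observed.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Derivatives of the likelihood}

Let $B=(1-c_0/4)\mathrm{Id}+c_0\one\one^T/(4R)$ and $A_Q=B^{-1}Q$. If $\min Q_{rr'}\ge c_0/2$, both matrices are stochastic with entries at least $c$, and
\begin{equation}\label{eq:prod}
L_n(Q,f)=M_0M_1\cdots M_n\one,\qquad M_0=p_QB,\quad M_t=A_Q\diag(f(Y_t))B.
\end{equation}
Every entry of $M_t$ is comparable to $|f(Y_t)|$, even if some coordinates of $f(Y_t)$ vanish. In particular, small signed perturbations of $f=u$ keep the likelihood positive.

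\begin{lemma}\label{lem:decay}
Let the row vector $M_0$ and the matrices $M_1,\dots,M_n$ have entries in $[c,C]$, and put $\LL=\log(M_0\cdots M_n\one)$. For $1\le k\le3$, each derivative of $\LL$ of order $k$ with respect to entries of $M_{t_1},\dots,M_{t_k}$ is at most $C\varrho^{\max t_i-\min t_i}$ in absolute value.
\end{lemma}

\begin{proof}
The normalised weights $M_0(i_0)\prod_tM_t(i_{t-1},i_t)$ define an inhomogeneous Markov chain. The entries of $M_{t+1}\cdots M_n\one$ are comparable to one another, so its transition probabilities are bounded below and it mixes geometrically. Derivatives of $\LL$ in the logarithms of the entries are joint cumulants of indicators of transitions at the times $t_i$. Split these times at their largest gap. Joint moments factorise across the gap up to a geometrically small error, and the cumulant would vanish if they factorised exactly. The chain rule finishes the proof.
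\end{proof}

We often let each $M_t$ be a smooth function of a \emph{site variable} $x_t$ in a compact convex set and of a common real parameter $s$. Summing over the sites on which $\partial_s$ acts gives, for $k\ge1$ and $j+k\le3$,
\begin{equation}\label{eq:site}
|\partial_{x_{t_1}}\cdots\partial_{x_{t_k}}\partial_s^j\LL|\le C\varrho^{\max t_i-\min t_i},\qquad\text{and}\qquad|\partial_s^j\LL|\le Cn\quad(1\le j\le3).
\end{equation}

Under $\PP_*$, functions $H,H'$ of the past and the future separated by $k\ge1$ steps satisfy
\begin{equation}\label{eq:mix}
|\mathrm{Cov}_*(H,H')|\le C\varrho^k\,\E_*|H|\,\E_*|H'|,
\end{equation}
because $Q^*$ has entries at least $c_0$.

\begin{lemma}\label{lem:var}
Let $w_t(Y)$ be bounded by $C$, and suppose that changing one observation $Y_{t'}$ changes $w_t$ by at most $C\varrho^{|t-t'|}$. Then $\mathrm{Var}_*\sum_t1_D(Y_t)w_t\le Cn\mu(D)$ for every measurable $D$.
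\end{lemma}

\begin{proof}
For two times at distance $k$, replace each $w_t$ by a function of the observations within distance $k/3$ of $t$, by freezing the others. This changes the covariance of the two terms by at most $C\varrho^{k/3}\mu(D)$. Apply \eqref{eq:mix} and sum.
\end{proof}

\subsection{Proof of Proposition \ref{prop:info}}

Attach to each $Y_t$, independently, a random label $J_t\in[R]$ with conditional law $u(Y_t)$. On a finite alphabet, define $u$ arbitrarily in the simplex on letters of zero mass. Put $n_3=\lfloor n/3\rfloor$ and $\zeta_j=(J_{3j-2},Y_{3j-1},J_{3j})$ for $j\le n_3$. For an initial law $\pi$ and possibly signed emissions $F_r$ of total mass one, set
\[
O_{rj}=\int u_j\,dF_r,\qquad U=Q^T\diag(\pi)O,\qquad T_j=U^T\diag(O_{\cdot j})QO.
\]
Then $T=(T_j)_j$ is the law of $(J_1,J_2,J_3)$, and $U^Tf(y)$ is the density of $(J_1,Y_2)$. Both are linear images of the law of $\zeta_1$.

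\begin{lemma}\label{lem:inv}
There is $c_1>0$ such that, if $|T-T^*|\le c_1$, then after relabelling $|Q-Q^*|+|U-U^*|\le C|T-T^*|$ and $|U^{-1}|\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:reg}, the determinants of $O^*=\int uu^Td\mu$, $U^*$ and $Q^*$ are bounded away from zero. Hence $\bar T=\sum_jT_j=U^TQO$ is invertible near $T^*$, and
\[
\bar T^{-1}T_j=(QO)^{-1}\diag(O_{\cdot j})\,QO.
\]
Choose $v$ with $O^*v=(1,\dots,R)^T$. Near $T^*$, the matrix $\sum_jv_j\bar T^{-1}T_j$ has simple eigenvalues $(Ov)_r$, and we label the states in their increasing order. Its left eigenvectors, normalised to sum to one, are the rows of $QO$, and they are smooth functions of $T$. The display then gives $O$, and hence $Q$ and $U$, as smooth functions of $T$. The constants are uniform because the admissible pairs $(Q^*,O^*)$ lie in a compact set.
\end{proof}

\emph{Part (i).} By density, it suffices to consider bounded directions. The perturbed likelihood integrates to one, so $nI_n(h,h')=-\E_*\ddot\ell_n[h,h']$. By Lemma \ref{lem:decay}, with $b(Y_0)=b'(Y_0)=0$,
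\[
|\ddot\ell_n[h,h']|\le C\sum_{t,t'=0}^n\varrho^{|t-t'|}(|a|+|b(Y_t)|)(|a'|+|b'(Y_{t'})|).
\]
For $t\ne t'$, the density of $(Y_t,Y_{t'})$ with respect to $\mu\otimes\mu$ is at most one. Therefore
\begin{equation}\label{eq:offdiag}
|I_n(h,h')|\le C\int|b||b'|\,d\mu+C\|h\|_1\|h'\|_1,
\end{equation}
which gives the upper bound.

Let $P_*\in[c,1]$ be the density of $\zeta_1$ with respect to $\mu$ and counting measures, and let $\dot P$ be its derivative along $h$. Lemma \ref{lem:inv} and the formula for the density of $(J_1,Y_2)$ give $\|h\|^2\le C\mathcal J$, where $\mathcal J=\int\dot P^2/P_*$. The statistic $\sum_j(\dot P/P_*)(\zeta_j)$ has covariance $n_3\mathcal J$ with $\dot\ell_n[h]$. By \eqref{eq:mix}, its variance is at most $Cn\mathcal J$. Cauchy--Schwarz gives $I_n(h,h)\ge c\mathcal J$.

Replacing $M_{n+1}$ by $\one M_0M_{n+1}$ turns the likelihood of $Y_{1:n+n'}$ into the product of the likelihoods of $Y_{1:n}$ and $Y_{n+1:n+n'}$. This alters one site, so by \eqref{eq:site}, for $j=1,2$ and derivatives along $h$,
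\begin{equation}\label{eq:add}
\big|\partial_s^j\{\ell_{n+n'}(Y_{1:n+n'})-\ell_n(Y_{1:n})-\ell_{n'}(Y_{n+1:n+n'})\}\big|\le C\|h\|_\infty^j.
\end{equation}
Thus $nI_n(h,h)$ is additive in $n$ up to $C\|h\|_\infty^2$. This proves convergence at the stated rate. The two-sided bound and \eqref{eq:offdiag} pass to $I$.

\emph{Part (ii).} Let $|e|=1$ and $\psi=\psi_{n,e}=(a,b)$, so that $\|\psi\|\le C$. For $K>0$ put
\[
D=\{|b|>K\},\qquad\beta=\int_D|b|\,d\mu,\qquad h_D=\Big(0,\ b1_D-u\odot\int_Db\,d\mu\Big).
\]
We have $I_n(\psi,h_D)=0$. Since $b1_D$ and $b1_{D^c}$ have disjoint supports, \eqref{eq:offdiag} gives
\[
c\|h_D\|^2\le I_n(h_D,h_D)=-I_n(\psi-h_D,h_D)\le C\beta.
\]
As $\beta\le C$, it follows that $K\beta\le\int_D|b|^2d\mu\le C\beta$. Hence $D$ is null for $K>C$. The same proof applies to $I$.

\emph{Part (iii).} For bounded $h$ and fixed real $s$, \eqref{eq:site} shows that the log-likelihood ratio at $(Q^*,u)+sh/\sqrt n$ equals
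\[
sn^{-1/2}\dot\ell_n[h]+s^2\ddot\ell_n[h,h]/(2n)+O(n^{-1/2}),
\]
with a deterministic error bound. The variable $\ddot\ell_n[h,h]/n$ is bounded, and it tends to $-I(h,h)$ in probability by Lemma \ref{lem:var}. The likelihood ratio has mean one for every $s$. So the moment generating function of $n^{-1/2}\dot\ell_n[h]$ is bounded in $n$ at every $s$, and therefore converges to $e^{s^2I(h,h)/2}$. This gives the central limit theorem and local asymptotic normality.

The rest is the usual convolution argument for a convex cone (compare \cite[Theorem 25.20]{vdV}). The cone $\mathcal K$ spans the bounded directions, since it contains $(0,b^\pm-u\odot\int b^\pm d\mu)$ and all $(a,0)$. Choose finitely many $h_j=(a_j,b_j)\in\mathcal K$ whose span contains every $\psi_e$. For a regular $T_n$, let $(\Theta,Z)$ be a subsequential limit of $\sqrt n(T_n-Q^*)$ and $(n^{-1/2}\dot\ell_n[h_j])_j$, and let $\Gamma$ be the covariance of $Z$. Le Cam's third lemma gives
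\[
\E\exp\Big(it\cdot\big(\Theta-\sum_j\gamma_ja_j\big)+\gamma\cdot Z-\tfrac12\gamma^T\Gamma\gamma\Big)=\E e^{it\cdot\Theta}
\]
for all $\gamma$ with nonnegative coordinates, and hence for all complex $\gamma$. Take $\sum_j\gamma_jh_j=i\psi_{t'-t}$, and let $\Delta$ be the limit of $\Delta_n^*$. We obtain
\[
\E e^{it\cdot(\Theta-\Delta)+it'\cdot\Delta}=\E e^{it\cdot\Theta}\,e^{t^TVt/2}\,e^{-t'^TVt'/2}.
\]
So $\Theta-\Delta$ is independent of $\Delta\sim N(0,V)$, and it vanishes exactly when $\Theta\sim N(0,V)$. Conversely, the stated expansion implies regularity by Le Cam's third lemma. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

Here $\mathcal Y=[\kappa]$, and necessarily $\kappa\ge R$. The symbol $\Xi$ denotes a nonnegative random variable that does not depend on $\theta$ and satisfies $\E_*\Xi\le C\kappa$. It may change from line to line. Let $N_m$ be the number of observations equal to $m$. Lemma \ref{lem:var} lets us take $\Xi=n^{-1}\sum_m(N_m-\E_*N_m)^2/\mu_m$, and Cauchy--Schwarz then gives
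\begin{equation}\label{eq:count}
\sum_mN_mw_m\le2n\sum_m\mu_mw_m+\Xi\qquad\text{for all }w\in[0,1]^\kappa.
\end{equation}

\subsubsection*{Posterior contraction}

Let $\hat P$ be the empirical law of the $\zeta_j$, let $P_*$ now be their true mass function, and put $\Xi_0=\frac12n_3\sum(\hat P-P_*)^2/P_*$. There are $R^2\kappa$ cells, so \eqref{eq:mix} gives $\E_*\Xi_0\le C\kappa$.

\begin{lemma}\label{lem:test}
There is $c_2>0$ such that $\E_{\pi,\theta}\,e^{-\Xi_0}\le e^{-2c_2n\bar d^2(\theta)}$ for every $\theta$ and every initial law $\pi$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\theta$ has positive entries. As the initial law varies, the law of $\zeta_1$ under $\theta$ ranges over a compact convex set $\mathcal P$. Let $P^\circ$ maximise $\sum\sqrt{PP_*}$ over $\mathcal P$, and call the maximum $1-H^2$. The first order condition is $\sum P\sqrt{P_*/P^\circ}\le1-H^2$ for all $P\in\mathcal P$. The conditional law of each block given the earlier ones lies in $\mathcal P$, so
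\[
\E_{\pi,\theta}\prod_j\sqrt{P_*/P^\circ}(\zeta_j)\le e^{-n_3H^2}.
\]
Also $\sum_j\log(P^\circ/P_*)(\zeta_j)\le n_3\mathrm{KL}(\hat P,P_*)\le2\Xi_0$. It remains to prove $\bar d(\theta)\le CH$.

Let $T$ and $U$ correspond to $P^\circ$, so that $|T-T^*|\le CH$. Since $\bar d$ is bounded, we may assume $|T-T^*|\le c_1$ and relabel as in Lemma \ref{lem:inv}. Then $|Q-Q^*|\le CH$. The vectors $v_m=U^T\omega_m$ form the law of $(J_1,Y_2)$, so $\sum_m|v_m-v_m^*|^2/(|v_m|+|v_m^*|)\le CH^2$. Finally $|v_m|\le|\omega_m|$ and $|\omega_m-\omega_m^*|\le C|v_m-v_m^*|+CH\mu_m$, which gives the claim.
\end{proof}

Let $K_n(\theta)=\E_*[\ell_n(\theta^*)-\ell_n(\theta)]$. Jensen's inequality gives
\[
c_2n\,\Pi(\bar d^2\mid Y)\le\Xi_0+\log\int e^{c_2n\bar d^2-\Xi_0}\frac{L_n(\theta)}{L_n(\theta^*)}\,d\Pi-\log\int\frac{L_n(\theta)}{L_n(\theta^*)}\,d\Pi.
\]
Take expectations. For the first logarithm use concavity and Lemma \ref{lem:test}. For the second use convexity of $g\mapsto\log\int e^gd\Pi$. By the label symmetry of $\Pi$,
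\begin{equation}\label{eq:ratio}
c_2n\,\E_*\Pi(\bar d^2\mid Y)\le C\kappa+\log\frac{R!\int e^{-c_2nd^2}d\Pi}{\int e^{-K_n}d\Pi}.
\end{equation}

For $\lambda\le1/2$ put $\theta_\lambda=\theta^*+\lambda(\theta-\theta^*)$. By \eqref{eq:prod}, under $\theta_\lambda$ the observations are a function of a Markov chain that moves from $i$ to $j$ and emits $m$ with probability
\[
(A_{Q_\lambda}\diag(\omega_{\lambda,m})B)_{ij}\ge c|\omega_{\lambda,m}|\ge c(\mu_m/2+\lambda|\omega_m|).
\]
This probability differs from its true value by at most $C\lambda(|Q-Q^*|\mu_m+|\omega_m-\omega_m^*|)$. Bound the Kullback--Leibler divergences of the initial law and of each step by $\chi^2$ divergences. This gives $K_n(\theta_\lambda)\le C\lambda nd^2(\theta)$.

Since $\omega_\lambda\ge\lambda\omega$ and $\alpha\ge1$, the prior density at $\theta_\lambda$ is at least $\lambda^{C\kappa}$ times that at $\theta$. The Jacobian of $\theta\mapsto\theta_\lambda$ is also at least $\lambda^{C\kappa}$. Hence
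\[
\int e^{-K_n}d\Pi\ge\lambda^{C\kappa}\int e^{-C\lambda nd^2}d\Pi.
\]
Taking $\lambda$ to be a small constant in \eqref{eq:ratio} proves \eqref{eq:contract}.

\subsubsection*{Expansion of the score}

Fix $a$ with zero row sums and $g\in\R^{R\times\kappa}$ with columns $g_m$. Put $K=|a|+\max|g_{rm}|$ and $\bar g(\omega)=\sum_m\omega_m\odot g_m$. Consider the flow
\[
Q(s)=Q+sa,\qquad\omega_{rm}(s)=\omega_{rm}e^{sg_{rm}}\Big/\sum_{m'}\omega_{rm'}e^{sg_{rm'}},
\]
and let $S(\theta)=\partial_s\ell_n(\theta(s))|_{s=0}$. Then $S(\theta^*)=\dot\ell_n[\phi]$, where $\phi=(a,u\odot(g-\bar g(\omega^*)))\in\HH$.

\begin{lemma}\label{lem:expand}
There is a constant $d_0>0$ with the following property. To each $\theta$ with $d=d(\theta)\le d_0$ corresponds a direction $h(\theta)=(Q-Q^*,b)\in\HH$, with $u+b\ge0$ and $\|h(\theta)\|\le Cd$, such that whenever $L_n(\theta)>0$,
\[
\big|S(\theta)-\dot\ell_n[\phi]+nI_n(\phi,h(\theta))\big|\le CK(nd^2+\Xi).
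\]
\end{lemma}

\begin{proof}
By homogeneity take $K=1$. Let $D=\{m:|\omega_m-\omega_m^*|>\mu_m/2\}$. Then $\sum_{m\in D}(|\omega_m|+\mu_m)\le25d^2$, so \eqref{eq:count} gives
\begin{equation}\label{eq:wild}
\sum_{m\in D}N_m\le C(nd^2+\Xi).
\end{equation}
Replace $\omega_m$ by $\omega_m^*$ for $m\in D$ and renormalise the rows, by factors $1+O(d^2)$. Call the result $\omega'$. Set $\theta'=(Q,\omega')$ and $b(m)=(\omega'_m-\omega_m^*)/\mu_m$. For small $d_0$, we have $|b|\le3/4$, $\|h(\theta)\|\le Cd$ and $|\omega'-\omega|\le Cd^2$.

We can write $S=\partial_s\LL|_{s=0}$ with
\[
M_t=A_{Q+sa}\diag\big(v_t\odot(\one+sk_t)\big)B,\qquad x_t=(Q,v_t,k_t),
\]
where $k_t=g_{Y_t}-\bar g(\omega)$ and $v_t$ is any positive multiple of $\omega_{Y_t}$. We use \eqref{eq:site} on the set where $1/4\le|v_t|\le2$. For $\theta$, take $v_t=\omega_{Y_t}/\mu_{Y_t}$ if $Y_t\notin D$, and $v_t=\omega_{Y_t}/|\omega_{Y_t}|$ otherwise. For $\theta'$, take $v_t=u(Y_t)+b(Y_t)$. The site variables differ by $O(d^2)$ when $Y_t\notin D$ and by $O(1)$ otherwise. By \eqref{eq:site} and \eqref{eq:wild},
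\[
|S(\theta)-S(\theta')|\le C(nd^2+\Xi).
\]

Between $\theta^*$ and $\theta'$, the site variable $x_t$ changes by $(Q-Q^*,\,b(Y_t),\,-\int g\odot b\,d\mu)$. Taylor's formula, \eqref{eq:site} and \eqref{eq:count} give
\[
|S(\theta')-S(\theta^*)-\Lambda[h(\theta)]|\le C\sum_t(d^2+|b(Y_t)|^2)\le C(nd^2+\Xi),
\]
where $\Lambda$ is the derivative of $S$ at $\theta^*$. It has the form
\[
\Lambda[(a',b)]=\sum_mb(m)\cdot\sum_t1\{Y_t=m\}w_t+\Big(a',\int g\odot b\,d\mu\Big)\cdot\sum_tw_t',
\]
where $w_t$ and $w_t'$ satisfy the hypotheses of Lemma \ref{lem:var}, again by \eqref{eq:site}. That lemma and Cauchy--Schwarz give $|\Lambda[h]-\E_*\Lambda[h]|\le\|h\|\sqrt{n\Xi}$ simultaneously for all $h$. Finally, differentiate the identity $\E_\theta S(\theta)=0$ along the segment from $\theta^*$ to $\theta'$. This gives $\E_*\Lambda[h(\theta)]=-nI_n(\phi,h(\theta))$.
\end{proof}

Let $|e|=1$ and write $\psi_{n,e}=(V_ne,b^e)$. Take $a=V_ne$. Set $g_{rm}=b_r^e(m)/u_r(m)$ if $\mu_m>0$ and $\min_{r'}u_{r'}(m)\ge\tau$, and $g_{rm}=0$ otherwise. By Proposition \ref{prop:info}(ii),
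\[
K\le C/\tau,\qquad\|\phi-\psi_{n,e}\|\le C\sqrt{G(\tau)}.
\]
Since $I_n(\psi_{n,e},h(\theta))=e\cdot(Q-Q^*)$, Lemma \ref{lem:expand} yields, for $d(\theta)\le d_0$,
\begin{equation}\label{eq:key}
\Big|\frac{S(\theta)}{\sqrt n}+e\cdot(z-\Delta_n)\Big|\le\frac{C(nd^2+\Xi)}{\tau\sqrt n}+C\sqrt{nd^2G(\tau)}+\frac{|\dot\ell_n[\phi-\psi_{n,e}]|}{\sqrt n}.
\end{equation}
By \eqref{eq:contract}, the right side has expectation at most $C\eta$ under $\E_*\bar\Pi(\cdot\mid Y)$.

\subsubsection*{Gaussian approximation}

Distinct relabellings of $\theta^*$ are at $\ell^1$ distance at least $c$, because the rows of $O^*$ are separated. So there is a $C$-Lipschitz function $\chi$ of $|\theta-\theta^*|$, with values in $[0,1]$ and equal to one for $|\theta-\theta^*|\le c$, on whose support $d\le d_0$ and the identity is the only optimal labelling. The posterior is label symmetric, so $\chi\bar\Pi(\cdot\mid Y)=R!\,\chi\Pi(\cdot\mid Y)$. Moreover $\E_*\bar\Pi(1-\chi\mid Y)\le C\kappa/n$ by \eqref{eq:contract}.

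The flow is a translation in $Q$ and in the log-ratios of each row of $\omega$. It therefore preserves the measure $\prod\omega_{rm}^{-1}\,d\omega\,dQ$. With respect to this measure, the posterior density is proportional to $L_n(\theta)\prod\omega_{rm}^\alpha$. The logarithmic derivative of $\prod\omega_{rm}^\alpha$ along the flow is $\alpha\sum_{r,m}(g_{rm}-\bar g_r)$, which is at most $C\kappa K$ in absolute value. The derivative of $\chi$ is at most $CK$. Integration by parts therefore gives, for smooth compactly supported $\varphi$,
\begin{equation}\label{eq:stein}
\Big|\bar\Pi\Big(\chi\big\{a\cdot\nabla\varphi(z)+\varphi(z)S(\theta)/\sqrt n\big\}\,\Big|\,Y\Big)\Big|\le C\|\varphi\|_\infty K\kappa/\sqrt n.
\end{equation}

Let $q_n$ be the density of $z$ under $\chi\bar\Pi(\cdot\mid Y)$. It is Lipschitz with compact support. Insert \eqref{eq:key} in \eqref{eq:stein}, take the supremum over $\|\varphi\|_\infty\le1$, and let $e$ range over a basis. We get
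\[
\E_*\int|V_n\nabla q_n(z)+(z-\Delta_n)q_n(z)|\,dz\le C\eta.
\]
If $\mathsf n$ is the $N(\Delta_n,V_n)$ density, the integrand is $|V_n\nabla(q_n/\mathsf n)|\,\mathsf n$. For a standard Gaussian vector $Z$ and a Lipschitz function $F$, Pisier's inequality \cite{Pisier} states that $\E|F(Z)-\E F(Z)|\le\sqrt{\pi/2}\,\E\|\nabla F(Z)\|_2$. After an affine change of variables it gives
\[
\E_*\int\big|q_n-\bar\Pi(\chi\mid Y)\,\mathsf n\big|\le C\eta.
\]
As $\kappa/n\le\eta$, this proves \eqref{eq:tv}.

\subsubsection*{The maximum likelihood estimator}

Let $\mathcal N$ be a countable set of parameters, each with an assigned initial law. Lemma \ref{lem:test} and Markov's inequality give
\begin{equation}\label{eq:net}
\sup_{\theta\in\mathcal N}\{\ell_n(\theta)-\ell_n(\theta^*)+c_2n\bar d^2(\theta)\}\le\Xi_0+\log\sum_{\theta\in\mathcal N}e^{-c_2n\bar d^2(\theta)}+O_{\PP_*}(1).
\end{equation}
First round every entry of $\theta$ up to a multiple of $n^{-2}$, renormalise the rows, and use the uniform initial law. This lowers $\ell_n$ by at most $C$, moves $\theta$ by at most $C\kappa/n^2$, and produces at most $e^{C\kappa\log n}$ points. Hence \eqref{eq:net} gives $d(\hat\theta_n)\to0$ in probability.

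To obtain the rate without a logarithm, we round at random. Fix a small $\epsilon>0$, and let $d=d(\theta)\le d_0$ and $L_n(\theta)>0$. Put $\gamma^0_{rm}=\omega_{rm}+1/n$. Normalising the rows of $\gamma^0$ gives a log-likelihood of at least $\ell_n(\theta)-\kappa$. For each $m$, choose $j\ge0$ with $4^j\le n|\gamma_m^0|<4^{j+1}$. Round the entries of $\gamma_m^0$, independently and without bias, to neighbouring multiples of $\epsilon2^j/n$, and call the result $\gamma_m$. Round the free entries of $Q$ in the same way to multiples of $n^{-1/2}$, giving $Q'$. The row sums $\sigma_r$ of $\gamma$ have variance at most $C/n$ and satisfy $|\sigma_r-1|\le C\sqrt{\kappa/n}$. Let $\theta'=(Q',(\gamma_{rm}/\sigma_r))$.

Expand $\ell_n(\theta')$ to second order in the site variables $(Q',\gamma_{Y_t}/|\gamma^0_{Y_t}|,\sigma)$ about their means. The linear term has mean zero under the rounding, so by \eqref{eq:site} some outcome satisfies
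\[
\ell_n(\theta')\ge\ell_n(\theta)-C\kappa-C\epsilon^2\sum_m\frac{N_m}{n|\gamma_m^0|}\ge\ell_n(\theta)-C\epsilon^2nd^2-\Xi.
\]
For the last inequality, use $n|\gamma_m^0|\ge1$ and \eqref{eq:wild} on $D$, and $|\gamma_m^0|\ge\mu_m/2$ off $D$.

For nonnegative vectors, $|x-y|^2/(|x|+|y|)$ is comparable to $\big|x/\sqrt{|x|}-y/\sqrt{|y|}\big|^2$. So $d^2(\theta)$, $d^2(Q',\gamma)$ and $d^2(\theta')$ are comparable up to an additive $C\kappa/n$. For small $d_0$ and large $n$, also $d(\theta')=\bar d(\theta')$.

Let $\mathcal N$ be the set of all possible outcomes $\theta'$. The sum in \eqref{eq:net} is at most $e^{C\kappa}$ times
\[
\sum_{Q'}e^{-cn|Q'-Q^*|^2}\prod_m\sum_{\gamma_m}\exp\Big(-\frac{cn|\gamma_m-\omega_m^*|^2}{|\gamma_m|+\mu_m}\Big).
\]
The sum over $Q'$ is bounded. At level $j$ there are at most $C_\epsilon2^{jR}$ values of $\gamma_m$, all with $n|\gamma_m|\asymp4^j$. For the boundedly many $j$ with $4^j\asymp n\mu_m$, their contribution is a Gaussian lattice sum bounded by $C_\epsilon$. For the other $j$, each term is at most $e^{-c4^j}$. The product is therefore at most $C_\epsilon^\kappa$, and \eqref{eq:net} gives
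\[
0\le\ell_n(\hat\theta_n)-\ell_n(\theta^*)\le-(c-C\epsilon^2)nd^2(\hat\theta_n)+O_{\PP_*}(\kappa).
\]
Taking $\epsilon$ small gives $nd^2(\hat\theta_n)=O_{\PP_*}(\kappa)$. With probability tending to one, the flow through $\hat\theta_n$ stays in the parameter space for small $s$ of both signs, so $S(\hat\theta_n)=0$. Now \eqref{eq:key} proves \eqref{eq:mle}. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}

Let $\delta=\delta_n\to0$, allowing $\delta=0$, and let $\nu$ be a deterministic law on the bins. Let $W_t$ be the bin $m(Y_t)$ of $Y_t$ with probability $1-\delta$, and an independent draw from $\nu$ otherwise. Then $(W_t)$ is an HMM with transition matrix $Q^*$ and emissions $\omega^W_{rm}=(1-\delta)F_r^*(\text{bin }m)+\delta\nu_m$. A superscript $W$ denotes quantities attached to this model.

\begin{lemma}\label{lem:compare}
Grant Assumptions \ref{as:id} and \ref{as:part}. Uniformly in $\nu$, the model for $W$ satisfies \eqref{eq:reg} with $c_0/2$ for large $n$, $V_n^W\to V$, and $\E_*|\Delta_n^W-\Delta_n^*|^2\to0$.
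\end{lemma}

\begin{proof}
Resampling changes the emission matrix by $O(\delta)$ in $\ell^1$. With Assumption \ref{as:part}, this gives convergence of the Gram matrix in \eqref{eq:reg} and $\E_*|u^W(W_t)-u(Y_t)|\to0$.

Fix $e$. The conditional expectation of $\dot\ell_n[\psi_e]$ given $W_{1:n}$ is the score of the $W$ model in a direction whose first component is still $Ve$. Its covariance with $\dot\ell_n^W[\psi^W_{n,e}]$ is therefore $ne^TVe$. Hence
\[
\E_*(e\cdot\Delta_n^W-e\cdot\Delta_n^*)^2=e^TV_n^We-2e^TVe+I_n(\psi_e,\psi_e)=e^TV_n^We-e^TVe+o(1).
\]
It suffices to prove $\limsup e^TV_n^We\le e^TVe$.

Write $\psi^W_{n,e}=(a,b^W)$, and define $h=(a,b)\in\HH$ by
\[
b(y)=b^W(m(y))-u(y)\odot\int b^W(m(y'))\,\mu(dy').
\]
By Proposition \ref{prop:info}(ii), $h$ is uniformly bounded, and the last integral is $O(\delta)$. Thus $\E_*|b^W(W_t)-b(Y_t)|\to0$. The second derivatives of the two log-likelihoods along these directions are the same function of the site variables $(u^W(W_t),b^W(W_t))$ and $(u(Y_t),b(Y_t))$ respectively. By \eqref{eq:site} and Proposition \ref{prop:info}(i),
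\[
I_n^W(\psi^W_{n,e},\psi^W_{n,e})=I_n(h,h)+o(1)=I(h,h)+o(1).
\]
Therefore $e^TV_n^We=2e\cdot a-I(h,h)+o(1)\le e^TVe+o(1)$, as $\psi_e$ maximises $2e\cdot a-I(h,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta=0$. If the average of $u_r$ over a bin is below $\tau/2$, then $u_r<\tau$ on at least half of the mass of that bin. So $G^W(\tau/2)\le2G(\tau)$. Apply Theorem \ref{thm:finite} with $\tau_n/2$, and then Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The joint law of $Y_{1:n_0}$ and $Y_{n_0+1:n}$ has density at most $1/c_0$ with respect to the product of their laws. So convergence in probability may be proved as if they were independent. Condition on the first part, and let $\nu$ be the empirical law of its bins. Write $\mu_m$ for the $\mu$-mass of bin $m$.

If $\nu_m\ge c_0\mu_m/2$, then $\min_r\omega^W_{rm}\ge\delta\nu_m\ge c\delta\mu_m^W$. Otherwise $\mu_m^W\le C\mu_m$. The latter case has probability at most $C/(n_0\mu_m)$, by $\E_*\nu_m\ge c_0\mu_m$, Lemma \ref{lem:var} and Chebyshev's inequality. Hence $\E_*G^W(c\delta)\le C\kappa_n/n_0$. With $\tau=c\delta$, the quantity $\eta$ has expectation at most
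\[
C\kappa_n/(\delta\sqrt n)+C\kappa_n/\sqrt{\delta n}\to0.
\]
Theorem \ref{thm:finite} and Lemma \ref{lem:compare} give both conclusions for the sample $Y_{n_0+1:n}$. Since $n_0=o(n)$, \eqref{eq:add} shows that its centring differs from $\Delta_n^*$ by $o_{\PP_*}(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Suppose that \eqref{eq:bvm} holds, and call the posterior $\Pi^1$. Call the $\kappa^0=o(\sqrt n)$ bins of the statement heavy, and merge all other bins into one of them. The new partition satisfies Assumption \ref{as:part}, so its posterior $\Pi^0$ satisfies \eqref{eq:bvm} by Theorem \ref{thm:main}.

We can therefore fix a sequence of data sets with the following properties. All observations lie in heavy bins, $\Delta_n^*$ is bounded, both distances in \eqref{eq:bvm} tend to zero, $\bar\Pi^0(d^2)\to0$, and the variable $\Xi$ in \eqref{eq:count} for the merged partition is $o(n)$. We pass to subsequences freely, and assume $\Delta_n^*\to\Delta$.

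Include the hidden path $X$ in both posteriors. Let $n_r$ and $n_{rr'}$ be its occupation and transition counts, and put $\xi=\sqrt n(n_r/n-p_r^*)_r$. No nontrivial relabelling fixes $Q^*$, since the entries of $p^*$ are distinct. Label symmetry thus gives, for $i=0,1$ and all continuous compactly supported $\varphi_1$,
\begin{equation}\label{eq:same}
R!\,\Pi^i(\varphi_1(z))\to\int\varphi_1\,dN(\Delta,V).
\end{equation}
Fix a nonzero, smooth, compactly supported $\varphi\ge0$. Let $\mathsf P_n^i$ be the probability measure proportional to $\varphi(z)\Pi^i$.

\emph{Step 1: the two means of $\xi$ agree in the limit.} Under both posteriors, the conditional density of $Q$ given $X$ is proportional to $\pi_X(Q)=p_Q(X_1)\prod Q_{rr'}^{n_{rr'}}$. Put $\sigma[a]=n^{-1/2}a\cdot\nabla\log\pi_X(Q)$. Integrating by parts once and twice, with $\partial_a=a\cdot\nabla_z$, gives
\[
\Pi^i(\varphi\,\sigma[a])=-\Pi^i(\partial_a\varphi),\qquad\Pi^i(\varphi\,\sigma[a]^2)=\Pi^i(\partial_a^2\varphi)+O(1).
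\]
Given $\lambda\in\R^R$, solve $g-Qg=\lambda-(p_Q\cdot\lambda)\one$, and put $a(Q)_{rr'}=Q_{rr'}(g_{r'}-(Qg)_r)$. This is a smooth function of $Q$ near $Q^*$. Telescoping gives
\[
\lambda\cdot\xi=\sigma[a(Q)]+\sqrt n(p_Q-p^*)\cdot\lambda+O(n^{-1/2}).
\]
By \eqref{eq:same}, $\xi$ has bounded second moments under $\mathsf P_n^0$ and $\mathsf P_n^1$, and its two means have the same limit. So its laws converge along a subsequence to limits $\mathsf P^0$ and $\mathsf P^1$ with the same mean.

\emph{Step 2: the empty bins tilt the law of $\xi$.} Integrating out the Dirichlet weights shows that, as laws of $(Q,X)$,
\[
\Pi^1\propto e^{-\Phi}\Pi^0,\qquad\Phi=\sum_r\sum_{j=0}^{n_r-1}\beta(j),\qquad\beta(j)=\log\frac{\alpha\kappa_n+j}{\alpha\kappa^0+j}.
\]
For $j\asymp n$ we have $-\beta'(j)\asymp s_n/n$, where $s_n=\min(1,\kappa_n/n)$. Let $\Lambda_n$ be the vector $\sqrt n(\beta(np_r^*))_r$, centred to sum to zero. Since $p^*$ is not uniform, $|\Lambda_n|\asymp\sqrt n\,s_n$, which is bounded away from zero. Uniformly for bounded $\xi$,
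\[
\Phi=\text{constant}+\Lambda_n\cdot\xi+O(s_n).
\]
Assume $\Lambda_n/|\Lambda_n|\to\lambda$ and $|\Lambda_n|\to L\in(0,\infty]$. If $L<\infty$, then $\mathsf P^1\propto e^{-L\lambda\cdot\xi}\mathsf P^0$. If $L=\infty$, then $\lambda\cdot\xi^1\le\lambda\cdot\xi^0$ for all $\xi^i$ in the support of $\mathsf P^i$. Indeed, otherwise the $\mathsf P^1_n$-mass of a small ball around $\xi^1$ would be negligible compared with that of a small ball around $\xi^0$. In both cases, equality of the means forces $\lambda\cdot\xi$ to be constant under $\mathsf P^0$.

\emph{Step 3: $\lambda\cdot\xi$ is not constant.} Under $\mathsf P_n^0$, we have $d(\theta)\to0$ in probability. Choose $\tau>0$ with $G(\tau)=0$. By \eqref{eq:count}, all but $o(n)$ observations fall in bins with $|\omega_m-\omega_m^*|\le\tau\mu_m/2$. Condition on $\theta$ and on the states at even times. The states at odd times are then independent, and at all but $o(n)$ of these times every state has conditional probability bounded below. The vector $\lambda$ is nonzero and sums to zero. So the conditional variance of $\lambda\cdot\xi$ is bounded below, and the Berry--Esseen theorem shows that its limit law has no atoms. This contradicts Step 2. \qed

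\subsection{Proof of Proposition \ref{prop:boundary}}

Let $a$ have off-diagonal entries $1$ and diagonal entries $-1$, and put $\iota=1/(q(1-q))$. For a matrix $a'$, write $\bar a'=(a'_{12}+a'_{21})/2$. Then
\[
\dot\ell_n[(a,0)]=\iota\sum_{t=2}^n\big(1\{Y_{t-1}\text{ and }Y_t\text{ lie in different halves}\}-q\big).
\]
Differentiating its expectation along $h=(a',b)$ gives, for grouped or ungrouped data,
\begin{equation}\label{eq:leak}
I_n((a,0),h)=\frac{n-1}n\,\iota\,\{\bar a'+(1-2q)\epsilon(b)\},\qquad\epsilon(b)=\sum_r\int_{\{u_r=0\}}b_r\,d\mu.
\end{equation}
For the direction $h(\theta)$ of Lemma \ref{lem:expand}, we have $\epsilon(b)\ge0$, since $u+b\ge0$.

Put $Z_n=\dot\ell_n[(a,0)]/(\iota\sqrt n)$. Apply Lemma \ref{lem:expand} and \eqref{eq:stein} with $g=0$, together with \eqref{eq:contract} and $\kappa_n=o(\sqrt n)$. For every smooth compactly supported $\varphi\ge0$, we obtain
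\[
\bar\Pi\big(a\cdot\nabla\varphi(z)+\iota\,\varphi(z)(Z_n-\bar z)\,\big|\,Y\big)\ge-o_{\PP_*}(1).
\]
Suppose that \eqref{eq:bvm} holds. Take $\varphi(z)=\varphi_0(z/L)$, where $\varphi_0=1$ near zero, and let $n$ and then $L$ tend to infinity. This gives $Z_n-\bar\Delta_n^*\ge-o_{\PP_*}(1)$.

But $Z_n-\bar\Delta_n^*$ is a normalised score in a bounded direction, so it is asymptotically centred normal. By \eqref{eq:leak}, its covariance with $n^{-1/2}\dot\ell_n[(0,b)]$ tends to $(1-2q)\epsilon(b)$, which is nonzero for a suitable $b$. Its limiting variance is therefore positive, a contradiction. \qed

\section{Conclusion and discussion}\label{sec:disc}

Under bounded density ratios, the histogram posterior gives efficient inference on $Q$ for all $\kappa_n=o(\sqrt n)$, and this condition on the number of bins cannot be weakened. After resampling a vanishing fraction of the data, the same range is available for all linearly independent emissions.

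Several questions remain. The counterexamples at $\kappa_n\asymp\sqrt n$ use bins of negligible mass. For equal bins and strictly positive densities we expect a bias of order $\kappa_n/n$, but we have not proved this. The negative results concern the posterior and not the MLE. We do not claim that condition \eqref{eq:cond} is sharp for unbounded ratios. Finally, our priors on the weights are Dirichlet with $\alpha\ge1$, whereas the slow-growth result of \cite{MR} allows any positive continuous density.

\begin{thebibliography}{99}
\bibitem{AGN} K. Abraham, \'E. Gassiat and Z. Naulet. Frontiers to the learning of nonparametric hidden Markov models. arXiv:2306.16293.
\bibitem{AHK} A. Anandkumar, D. Hsu and S. M. Kakade. A method of moments for mixture models and hidden Markov models. \emph{Conference on Learning Theory}, 2012.
\bibitem{BRR98} P. J. Bickel, Y. Ritov and T. Ryd\'en. Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Ann. Statist.} 26 (1998), 1614--1635.
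\bibitem{BRR02} P. J. Bickel, Y. Ritov and T. Ryd\'en. Hidden Markov model likelihoods and their derivatives behave like i.i.d.\ ones. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 825--846.
\bibitem{Birge} L. Birg\'e. Sur un th\'eor\`eme de minimax et son application aux tests. \emph{Probab. Math. Statist.} 3 (1984), 259--282.
\bibitem{BG} N. A. Bochkina and P. J. Green. The Bernstein--von Mises theorem and nonregular models. \emph{Ann. Statist.} 42 (2014), 1850--1878.
\bibitem{CR} I. Castillo and J. Rousseau. A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43 (2015), 2353--2383.
\bibitem{DGL} Y. De Castro, \'E. Gassiat and S. Le Corff. Consistent estimation of the filtering and marginal smoothing distributions in nonparametric hidden Markov models. \emph{IEEE Trans. Inform. Theory} 63 (2017), 4758--4777.
\bibitem{dGS} M. C. M. de Gunst and O. Shcherbakova. Asymptotic behavior of Bayes estimators for hidden Markov models with application to ion channels. \emph{Math. Methods Statist.} 17 (2008), 342--356.
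\bibitem{GCR} \'E. Gassiat, A. Cleynen and S. Robin. Inference in finite state space non parametric hidden Markov models and applications. \emph{Stat. Comput.} 26 (2016), 61--71.
\bibitem{GRV} \'E. Gassiat, J. Rousseau and E. Vernet. Efficient semiparametric estimation and model selection for multidimensional mixtures. \emph{Electron. J. Stat.} 12 (2018), 703--740.
\bibitem{Kat} A. Katsevich. Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.
\bibitem{MR} D. Moss and J. Rousseau. Efficient Bayesian estimation and use of cut posterior in semiparametric hidden Markov models. \emph{Electron. J. Stat.} 18 (2024), 1815--1886. Theorem numbers refer to arXiv:2203.06081.
\bibitem{PS} M. Panov and V. Spokoiny. Finite sample Bernstein--von Mises theorem for semiparametric problems. \emph{Bayesian Anal.} 10 (2015), 665--710.
\bibitem{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
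\bibitem{Rosa} P. Rosa. Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939, 2026.
\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\end{thebibliography}

\end{document}
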